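\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Mbad}{\mathcal{M}_{\operatorname{bad}}}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The extremal varieties in the Bertini irreducibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperplanes that cut an irreducible variety $X\subset\PP^n$ reducibly form a set of dimension at most $\codim X+1$. We determine all $X$ for which equality holds, in every dimension and characteristic. Besides scrolls and Veronese cones, they are the images of cosets of additive groups in characteristic $p$, and one further family in characteristic $2$. For surfaces this gives the characteristic $p$ forms of the theorems of Kronecker--Castelnuovo and Picard. The proof attaches a block design to $X$ and recovers $X$ from it.
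\end{abstract}

\maketitle

\section{Introduction}

The exceptional locus in the Bertini irreducibility theorem is small, and the best general bound for its dimension is known. This article describes the varieties that attain the bound. In positive characteristic there are many more of them than classical geometry suggests.

\subsection{The classification}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. The following bound is due to Benoist for embeddings and to Poonen and Slavov in general.

\begin{theorem}[{\cite{Be}, \cite[Theorem~1.5]{PS}}]\label{T:PS}
Let $X$ be irreducible, and let $\phi\colon X\to\PP^n$ have nonempty fibers of constant dimension. Then the set $\Mbad$ of hyperplanes with non-irreducible preimage has dimension at most $\codim\phi(X)+1$.
\end{theorem}

Call a subvariety $X\subset\PP^n$ \defi{extremal} if $\dim\Mbad=\codim X+1$. Benoist observed that cones over nonlinear curves are extremal. For $p>0$, put $\wp(f)=f^p-f$, and let $\calA\subset k[w]$ be the $k$-span of $1,w,w^p,w^{p^2},\dots$.

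\begin{theorem}\label{T:main}
Let $X\subset\PP^n$ be a closed irreducible nonlinear subvariety of dimension $r\ge2$. Then $X$ is extremal if and only if one of the following holds, where cones may have empty vertex.
\begin{enumerate}[\upshape(a)]
\item $X$ is a \defi{scroll}: the union of a one-parameter family of $(r-1)$-planes.
\item $X$ is a cone over the Veronese surface or over a linear projection of it.
\item $p>0$, and $X$ is the closure of the image in $\PP^n$ of a coset of a connected $r$-dimensional closed subgroup of $(k^{n+1},+)$.
\item $p=2$, and $X$ is a cone over a surface projectively equivalent to the closure in $\PP^3$ of
\[
\{(x,f(w),z) : (z+xf(w))^2+x=g(w)\},
\]
where $f,g\in\calA$, $f$ is nonconstant, and $f^2g\in\wp(k[w])+\calA$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $q>2$ be a power of $p$. The surface $\{(1:x:y:x^q:y^q)\}\subset\PP^4$ has type (c) and degree $q^2$. The hyperplanes $(ax+by)^q+c(ax+by)+c'=0$ form a $3$-dimensional family, and a general one cuts out $q$ curves of degree $q$. By Lemma~\ref{L:design}, the surface is not of type (a) or (b).
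\end{example}

\begin{example}\label{E:16}
Taking $f=w^4+w$ and $g=w^4$ in (d) gives the surface
\[
G^4+G=y^4,\qquad G=(z+xy)^2+x,
\]
of degree $16$. The plane $z=0$ cuts it in the curves $x=w^{-2}$ and $x=w^4/(w^3+1)^2$, of degrees $6$ and $10$. It belongs to none of the other three types (Remark~\ref{R:16}).
\end{example}

The new examples are never normal:

\begin{corollary}\label{C:normal}
If $X$ in Theorem~\ref{T:main} is smooth in codimension one, then it is extremal if and only if it has type \textup{(a)} or \textup{(b)}.
\end{corollary}

\subsection{Surfaces}

For complex surfaces, Theorem~\ref{T:main} is the Kronecker--Castelnuovo theorem \cite{Ca}. Castelnuovo's proof is differential-geometric, and Ji \cite[Section~2]{Ji} remarks that she knows of no analogue in positive characteristic. The case $r=2$ of Theorem~\ref{T:main} supplies one. We also obtain the analogue of Picard's classification \cite{Pi} of complex surfaces with rational sections.

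\begin{corollary}\label{C:Picard}
Let $X\subset\PP^n$ be an irreducible surface that is not a scroll. Its general hyperplane section has geometric genus $0$ if and only if $X$ has type \textup{(b)}, \textup{(c)} or \textup{(d)}.
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{T:PS} in \cite{PS} is a variance computation over a finite field. We make a similar second moment computation on the finite set cut out on $X$ by a linear space, in the manner of the Fisher and Bose inequalities for designs. The monodromy of such sets in characteristic $p$ has been studied by Rathmann \cite{Ra} and Kadets \cite{Kad}. Lemma~\ref{L:focal} adapts the classical infinitesimal argument, and our use of pencils follows the idea of the Shioda--Tate formula. The classification of finite simple groups enters only through Kantor's Theorem~\ref{T:Kantor}, which is not needed for $p=0$ or for Corollary~\ref{C:normal}. We do not classify the cases of equality for morphisms of higher degree.
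\end{remark}

\subsection{Structure of the article}

Section~\ref{S:if} shows that the listed varieties are extremal. Section~\ref{S:design} constructs the design, and Section~\ref{S:surfaces} studies extremal surfaces in $\PP^3$. Sections \ref{S:affine} to~\ref{S:symplectic} treat the possible designs on such surfaces. Section~\ref{S:proof} returns to arbitrary dimension.

\section{Notation}

Throughout, $X\subset\PP^n$ is closed and irreducible, of dimension $r\ge2$ and degree $d\ge2$, and $V$ is the space of linear forms. If $p=0$, a ``power of $p$'' means $1$. Each of (a)--(d) is a countable union of constructible conditions, so we may enlarge $k$. We take $k$ to be a universal domain, and \defi{generic} means generic over a field of definition of the data already fixed.

Let $\Lambda\subset\PP^n$ be a generic linear space of codimension $r$. It meets $X$ transversally in a set $\Omega$ of $d$ smooth points. The hyperplanes through $\Lambda$ form a generic $\PP^{r-1}$. Hence \emph{$X$ is extremal if and only if some hyperplane through $\Lambda$ cuts $X$ reducibly}.

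\begin{lemma}\label{L:AS}
Let $p>0$ and $f\in k[w]$. If $\tau f\in\wp(k[w])+kw$ for infinitely many $\tau\in k$, then $f\in\calA$.
\end{lemma}

\begin{proof}
Write $f=\sum f_iw^i$. For $j>1$ prime to $p$, the hypothesis gives $\sum_i(\tau f_{jp^i})^{1/p^i}=0$ for infinitely many $\tau$. So every $f_{jp^i}$ vanishes.
\end{proof}

\section{The listed varieties are extremal}\label{S:if}

When $r=2$, let $\pi\colon S\to X$ be the normalization and $S'$ the blow-up of $S$ at $\Omega$. The hyperplanes through $\Lambda$ define a fibration $S'\to\PP^1$, with the exceptional curves $E_x$ $(x\in\Omega)$ as sections.

\begin{lemma}\label{L:pencil}
Suppose that $r=2$ and the generic hyperplane section is rational. Then each divisor on $S'$ of degree $0$ on the generic fiber has a $p$-power multiple linearly equivalent to a combination of fiber components. Moreover $X$ is extremal.
\end{lemma}

\begin{proof}
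Over the perfect closure of $k(\PP^1)$, the generic fiber has normalization $\PP^1$, where the divisor becomes that of a function. Some $p$-power of this function lies in $k(S)$, which proves the first claim. If all fibers were irreducible, it would follow that $(E_x-E_y)^2=0$, whereas this number is $-2$. Every fiber component meets some $E_x$, so a reducible fiber has reducible image in $X$.
\end{proof}

\begin{lemma}\label{L:if}
Nonlinear varieties of types \textup{(a)--(d)} are extremal.
\end{lemma}

\begin{proof}
(a) A ruling through a point of $\Omega$ spans a hyperplane together with $\Lambda$. This hyperplane also contains the other points of $\Omega$, which are not on the ruling.

(b), (d) Cones over extremal varieties are extremal, so it suffices to apply Lemma~\ref{L:pencil} to the base. In (b), the generic section is the image of a conic. In (d), on the plane $z=ax+by+c$ the function $u=(f+a)^2x$ satisfies
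\begin{equation}\label{E:d}
u^2+u=(f+a)^2\bigl(g+(bf+c)^2\bigr)\in\wp(k[w])+kw,
\end{equation}
so the generic section is rational.

(c) Let $Z$ be the coset, $W$ the subgroup, and $\hat\Lambda\subset k^{n+1}$ the cone over $\Lambda$. Above a neighborhood of $\Omega$, the map $Z-\{0\}\to X$ is finite \'etale up to a universal homeomorphism. So $Z\cap\hat\Lambda$ is a torsor under the finite group $\Delta=W\cap\hat\Lambda$. Take $x\ne y$ in $\Omega$. The indicator functions of their fibers differ but have equal sums. By Fourier inversion, there is a nonzero homomorphism $\chi\colon\Delta\to\F_p$ such that some coset of $\ker\chi$ contains unequal numbers of points above $x$ and $y$.

Extend $\chi$ to a homomorphism $R\colon W\to\G_a$. After raising $R$ to a $p$-power, $\wp(R)$ descends to an additive function on $k^{n+1}/\hat\Lambda$. After subtracting from $R$ an additive function on that space, $\wp(R)$ is a nonzero linear form $\xi$ vanishing on $\Lambda$. A translate of $R$ then splits $Z\cap\{\xi=0\}$ into open and closed pieces that meet $Z\cap\hat\Lambda$ in the cosets of $\ker\chi$. If $X\cap\{\xi=0\}$ were irreducible, each piece would have equally many points above $x$ and $y$.
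\end{proof}

\section{The design of an extremal variety}\label{S:design}

Let $X$ be extremal, and let $M$ be a component of $\overline{\Mbad}$ of dimension $n-r+1$. There are $m=\deg M$ hyperplanes $H\in M$ through $\Lambda$, each generic in $M$. Every component $A$ of $X\cap H$ meets $\Omega$ in $\deg A$ points. We call $A\cap\Omega$ a \defi{block}, and count blocks by pairs $(H,A)$. The blocks of one $H$ partition $\Omega$. The pairs $(H,A)$ are parametrized by finitely many irreducible varieties $T$, which we call \defi{types}. For $t\in T$ we write $(H_t,A_t)$, and $\xi_t\in V$ is an equation of $H_t$.

Let $G$ be the absolute Galois group of the function field of the Grassmannian of $\Lambda$. It acts on points and blocks.

\begin{lemma}\label{L:transitive}
$G$ is transitive on each of the following sets, if nonempty: ordered pairs of distinct points of $\Omega$; ordered noncollinear triples in $\Omega$; ordered pairs of blocks of prescribed types from distinct hyperplanes; and ordered triples of hyperplanes of $M$ through $\Lambda$ that are not in a pencil.
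\end{lemma}

\begin{proof}
In each case, the variety of such configurations together with $\Lambda$ is a Grassmann bundle over an irreducible variety.
\end{proof}

\begin{lemma}\label{L:design}
The component $M$ is unique, and $X$ is a scroll if and only if some block is a single point. If $X$ is not a scroll, one of the following holds.
\begin{enumerate}
\item[\textup{(A)}] There is one type. Each hyperplane has $c\ge2$ blocks of size $a=c\mu$, and blocks of distinct hyperplanes share $\mu\ge1$ points. Also $m=(d-1)/(c-1)$.
\item[\textup{(S)}] There are two types $A$ and $B$, each hyperplane has one block of each type, and $m=d$. The blocks of either type form a symmetric design. Blocks of distinct hyperplanes of types $AA$, $AB$, $BB$ share $\lambda$, $\nu$, $\lambda'$ points respectively, where $\lambda\lambda'=\nu(\nu-1)>0$. The block sizes are $a=\nu+\lambda<b=\nu+\lambda'$.
\end{enumerate}
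\end{lemma}

\begin{proof}
Let $N$ be the block-by-point incidence matrix of one type, and let $J$ denote all-one matrices. By Lemma~\ref{L:transitive}, $N^TN=\kappa I+\kappa'J$, and $\kappa>0$ since blocks are proper subsets. So $N$ has rank $d$. If $N'$ belongs to another component of $\overline{\Mbad}$, then $N(N')^T$ has rank $d$ and is a multiple of $J$, which is absurd. Thus $M$ is unique. A scroll has one-point blocks by the proof of Lemma~\ref{L:if}. Conversely, a one-point block is cut out by an $(r-1)$-plane in $X$. This plane moves, because a fixed one lies in only an $(n-r)$-dimensional family of hyperplanes.

Suppose that $X$ is not a scroll. Let our type have $c$ blocks of size $a$ in each hyperplane. Since $G$ is primitive on $\Omega$, these blocks are not all disjoint. So $m\ge2$, and blocks of distinct hyperplanes share a fixed number $\mu\ge1$ of points. On vectors of sum zero, $NN^T$ has the eigenvalue $a$ with multiplicity $m(c-1)$ and the eigenvalue $a-c\mu$ with multiplicity $m-1$. Its only nonzero eigenvalue there is $\kappa$, with multiplicity $d-1$.

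If $c\ge2$, this gives $a=c\mu$ and $m(c-1)=d-1$. The row sum of $NN^T$ is then $am$, so each point lies in $m$ blocks. The $c$ blocks of a hyperplane therefore cover $\Omega$, and we are in case (A).

Otherwise $c=1$ and $m=d$ for every type, so each type is a symmetric design. For a second type, $N(N')^T$ is a multiple of $J-I$. Hence $N'$ is a linear combination of $N$ and $J$, which forces $N'=J-N$. The identity $\lambda(d-1)=a(a-1)$ is equivalent to $\lambda\lambda'=\nu(\nu-1)$. In particular $\lambda\ne\lambda'$, and we name the types so that $\lambda<\lambda'$.
\end{proof}

In case (A) put $\nu=(c-1)\mu$, and in case (S) put $c=2$.

\begin{lemma}\label{L:X0}
A generic projection $X_0\subset\PP^3$ of a generic surface section of $X$ is extremal, with the same blocks as $X$. Three generic curves of one type on $X_0$ are the traces of three generic divisors $A_t$.
\end{lemma}

\begin{proof}
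Cut $X$ by a generic $(n-r+2)$-plane containing $\Lambda$, and project from a generic $(n-r-2)$-plane in $\Lambda$. Then $\Lambda$ maps to a generic line, and the hyperplanes of $M$ through $\Lambda$ give distinct planes. The components $A_t$ remain irreducible by Bertini's theorem. The last claim holds because the variety of triples in $T$, together with a center in their three hyperplanes and an $(n-r+2)$-plane through the center, is irreducible.
\end{proof}

\section{Extremal surfaces in three-space}\label{S:surfaces}

In Sections \ref{S:surfaces} to~\ref{S:symplectic}, $X\subset\PP^3$ is an extremal surface that is not a scroll. We regard $H_t$ and its components as divisors on $S$. Since $M$ is a nonlinear surface, the $H_t$ have no common point. So the components of a generic $H_t$ avoid the singular points of $S$ and are Cartier. Two generic planes of $M$ meet in a generic line, so intersection numbers of components equal those of blocks. In particular, each component $A$ satisfies $A^2>0$ and $A\cdot(H_t-A)=\nu$.

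\begin{lemma}\label{L:rational}
The generic plane section $C$ is rational, and curves of the same type are linearly equivalent.
\end{lemma}

\begin{proof}
Let $q$ be the dimension of the Picard variety $P$ of a resolution of $S$. Take $C$ through $\Lambda$, with normalization $\widetilde C$. The blocks are the divisors $A_t|_{\widetilde C}$, so differences of blocks of one type lie in the image of $P\to\operatorname{Jac}\widetilde C$. Since $N$ has rank $d$, so does a nonzero multiple of $x-y$, for $x,y\in\Omega$. These are independent generic points of $C$, so $g(\widetilde C)\le q$.

Each component of $H_t$ has positive square, so it generates the Albanese variety by the Hodge index theorem. Its geometric genus is therefore at least $q$. The sum of these genera is at most $g(\widetilde C)$. Hence $2q\le q$, and $q=g(\widetilde C)=0$.
\end{proof}

\begin{lemma}\label{L:tree}
\leavevmode
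\begin{enumerate}[\upshape(i)]
\item Every Weil divisor on $S$ has a $p$-power multiple linearly equivalent to an integer multiple of $A$ in case \textup{(A)}, or to an integer combination of $A$ and $B$ in case \textup{(S)}.
\item The curve $C$ and the components of a generic $H_t$ are unibranch. These components pass through one point $\gamma(t)\in S$, and no two meet elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{L:pencil} to $D-(D\cdot C)E_x$. All reducible fibers come from $M$, by its uniqueness.

(ii) After a purely inseparable base change and normalization, which preserve the topology, the generic fiber of $S'\to\PP^1$ is $\PP^1$. On a resolution, all fibers are then trees of smooth rational curves. The fibers of $S'$ arise from these by contracting connected subcurves, so their components are unibranch and form no cycle. Any two components of $H_t$ meet, so they all meet at a single point.
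\end{proof}

\begin{lemma}\label{L:focal}
Let $\gamma=\gamma(t)$, and let $\sigma,\sigma'$ be local equations at $\gamma$ of a component $A$ and of $H_t-A$. Every linear form $x$ vanishing at $\pi(\gamma)$ lies in $(\sigma,\sigma')$. In particular $(x\cdot A)_\gamma\ge\nu$.
\end{lemma}

\begin{proof}
Regard $\xi_t$ as the generic point of the affine cone over $M$. Since $H_t$ is reduced, the factorization $\xi_t=\sigma\sigma'$ is defined over a separable extension of the function field of this cone. Every derivation $\delta$ of that field extends, and $\delta\xi_t=\sigma\,\delta\sigma'+\sigma'\,\delta\sigma$. The forms $\delta\xi_t$ span the $3$-dimensional tangent space of the cone. They vanish at $\pi(\gamma)$, so they span all the forms that do. Finally, $(\sigma,\sigma')$ has colength $\nu$.
\end{proof}

\begin{lemma}\label{L:Gamma}
Suppose that $\nu\ge2$. Then the points $\gamma(t)$ trace a curve $\Gamma\subset S$ along which $\pi$ is not an immersion, and $H_t\cap\Gamma=\{\gamma(t)\}$. The image $L=\pi(\Gamma)$ is a line, and $\Gamma\to L$ is purely inseparable of degree $\theta>1$. In particular $p>0$.
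\end{lemma}

\begin{proof}
If $\pi$ were an immersion at $\gamma(t)$, Lemma~\ref{L:focal} would give $\nu=1$. So $\gamma(t)$ is not generic in $S$. It is not constant either, so it traces a curve $\Gamma$.

Suppose that $H_t$ contains a second point $\gamma'\in\Gamma$. This point is generic on $\Gamma$ and lies on just one component $D$ of $H_t$. Choose a type with $A_s\cdot D\le\nu$, namely the only type in (A), and the type opposite to $D$ in (S). A component is not a line, so it determines its plane. With $\gamma'$ fixed, $D$ therefore moves in a one-parameter family, as do the curves $A_s$ with $\gamma(s)=\gamma'$. Thus a generic point of $D$ lies on such an $A_s$, with $s$ generic in $T$. We have $A_s\ne D$ because $\gamma(s)\ne\gamma(t)$. Near $\gamma'$ the curve $D$ is cut out by the linear form $\xi_t$, so $(D\cdot A_s)_{\gamma'}\ge\nu$ by Lemma~\ref{L:focal}. The extra common point gives $D\cdot A_s>\nu$, a contradiction.

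Hence $\Gamma\to L$ is generically injective, and $H_t$ meets $L$ in one point. Suppose that $e=\deg L\ge2$. The planes $H_t$ with a given $\gamma(t)$ cut the same divisor on $\Gamma$, so $L$ is a plane curve. Each $H_t$ is tangent to $L$, so $\deg M\le e(e-1)$. A generic line through $\pi(\gamma)$ lies in some $H_t$ with $\gamma(t)=\gamma$. By Lemma~\ref{L:focal}, $X$ therefore has multiplicity at least $c\nu$ along $L$. Intersecting $X$ with the plane of $L$ gives $ec\nu\le d$. In case (A) this forces $c=e=2$, although $\deg M=d-1\ge3$. In case (S) it gives $d=\deg M<(d/2\nu)^2$, although
\[
d=2\nu+\lambda+\lambda'\le\nu^2+\nu+1<4\nu^2.
\]
So $L$ is a line. Finally $\theta=H_t\cdot\Gamma\ge c$.
\end{proof}

\section{Affine designs}\label{S:affine}

\begin{lemma}\label{L:affine}
Assume \textup{(A)} and $\nu\ge2$. Let $\sigma_t\in H^0(S,A)$ define $A_t$. There is $z\in H^0(S,A)$ such that for generic $t$,
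\[
\xi_t=z^cF_t(\sigma_t/z)
\]
with $F_t\in\calA$ separable of degree $c$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_c$ define the components $A_1,\dots,A_c$ of $H_t$. The sections $\sigma_2,\dots,\sigma_c$ have the same divisor $\mu\gamma(t)$ on the normalization of $A_1$. So all $\sigma_i$ lie in the pencil $\langle\sigma_1,\sigma_2\rangle$. On $\Gamma$, both $\sigma_1$ and $\sigma_2$ have divisor $(\theta/c)\gamma(t)$, so some member $z_t$ of the pencil vanishes on $\Gamma$.

By Lemma~\ref{L:tree}, $p^j\Gamma$ is the divisor of a section $z_\Gamma$ of $eA$ for some $j,e$. Since $e\mu=p^j\theta/c$, the integer $e$ is a power of $p$. The function $z_t^e/z_\Gamma$ is constant on $A_1$. Restrict it to the normalization $\Aff^1$ of $C-\Gamma$. There it is the $e$th power of a polynomial of degree less than $a$, and this polynomial takes a single value at the $a$ points of $A_1\cap C$. So it is constant. Hence $z_t$ vanishes only on $\Gamma$, and we may take $z_t=z$ independent of $t$. This gives the formula with $F_t$ separable. It remains to prove $F_t\in\calA$.

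The system $V^+=V+kz^c$ maps $S$ birationally onto a surface that is not a scroll. The reducible members $\xi_t+\kappa z^c$ fill a hypersurface in $\PP(V^+)$, which is nonlinear by Lemma~\ref{L:design}. So a generic member $C^+$ of $V^+$ has the form $\xi_t+\rho\xi_s+\kappa z^c$ with $t,s,\rho,\kappa$ generic. It is rational by Lemmas \ref{L:X0} and~\ref{L:rational}, and has one place on $\Gamma$. The ample sections $\sigma_t,\sigma_s,z$ have no common zero, so $(\sigma_t/z,\sigma_s/z)\colon S-\Gamma\to\Aff^2$ is finite. It maps $C^+-\Gamma$ onto a generic fiber of
\[
h\colon\Aff^2\to\Aff^1,\qquad h(u,v)=F_t(u)+\rho F_s(v).
\]
This fiber thus has normalization $\Aff^1$, and it is unibranch because $\Aff^2$ is normal. Every fiber of $h$ is irreducible. Indeed, an irreducible factor of $h-\kappa$ is a unit on the generic fiber, hence constant there, so its zero set is a union of fibers.

Fix a prime $\ell\ne p$. We have shown that $R^1h_!\overline\Q_\ell$ has finite support and that $R^2h_!\overline\Q_\ell$ is constant, while $R^0h_!\overline\Q_\ell=0$. Let $\calL(f)$ be the Artin--Schreier sheaf of $f$. The Leray spectral sequence gives $H^2_c(\Aff^2,\calL(\tau h))=0$ for $\tau\ne0$. By the K\"unneth formula,
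\[
H^1_c(\Aff^1,\calL(\tau F_t))\otimes H^1_c(\Aff^1,\calL(\tau\rho F_s))=0.
\]
For generic $\tau$ the two factors have equal dimension, so both vanish. If $f$ is congruent modulo $\wp(k[w])$ to a polynomial of degree $j$ prime to $p$, then $H^1_c(\Aff^1,\calL(f))$ has dimension $j-1$ \cite[Sommes trig., \S3]{De}. Now apply Lemma~\ref{L:AS}.
\end{proof}

\section{Symmetric designs}\label{S:symmetric}

\begin{theorem}[Kantor \cite{Ka75,Ka85}]\label{T:Kantor}
A symmetric design with $d$ points, blocks of size $1<a<d/2$, and automorphism group $2$-transitive on points is one of the following:
\begin{enumerate}[\upshape(i)]
\item the points and hyperplanes of $\PP^j(\F_q)$, with $j\ge2$;
\item a design with $(d,a,\lambda)=(11,5,2)$ or $(176,50,14)$;
\item the \defi{symplectic design} on $\F_2^{2j}$, $j\ge2$, whose blocks are the translates of $\{Q=1\}$ for a hyperbolic quadratic form $Q$. Its automorphism group is $\F_2^{2j}\rtimes\operatorname{Sp}_{2j}(\F_2)$.
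\end{enumerate}
\end{theorem}

Assume (S), so that $\nu\ge2$. Put $\alpha=A\cdot\Gamma$ and $\beta=B\cdot\Gamma$, and let $\alpha_0,\beta_0$ be their quotients by $\gcd(\alpha,\beta)$. Since $\alpha+\beta=\theta$, the sum $\alpha_0+\beta_0$ is a power of $p$, and $p\nmid\alpha_0\beta_0$. Let $e$ be the order along $\Gamma$ of a general linear form vanishing on $L$. Then
\begin{equation}\label{E:ineq}
\nu\le e\alpha<a,\qquad \nu\le e\beta<b,\qquad \min(\alpha,\beta)\le\nu.
\end{equation}
The lower bounds come from Lemma~\ref{L:focal}. The strict upper bounds hold because the planes through $L$ cut a moving divisor on $A_t$ and on $B_t$. The last bound follows by restricting the ideal $(\sigma,\sigma')$ to $\Gamma$.

Let $\eta$ be a coordinate on the base of $S'\to\PP^1$, with the $d$ reducible fibers at finite values $\eta_t$. Let $K$ be the perfect closure of $k(\eta)$. The normalized generic fiber over $K$ is $\PP^1$, with one point on $\Gamma$.

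\begin{lemma}\label{L:formula}
The integer $\nu$ is a power of $p$. There is a function $W$, a $p$-power of a coordinate on the generic fiber with pole on $\Gamma$, whose values $W_x\in K$ on the sections $E_x$ satisfy
\[
W_x-W_y=\kappa_{xy}\prod_{t\,:\,x,y\in A_t}(\eta-\eta_t)^{\beta_0}\prod_{t\,:\,x,y\in B_t}(\eta-\eta_t)^{\alpha_0},\qquad \kappa_{xy}\in k^\times.
\]
\end{lemma}

\begin{proof}
Start with any such coordinate $W$. It lies in the perfect closure of $k(S)$, so divisors on $S'$ have coefficients in $\Z[1/p]$. Modulo whole fibers,
\[
\operatorname{div}(W-W_x)=E_x-\Gamma/\theta+\sum_t\epsilon_{x,t}A_t',
\]
where $A_t'$ is the strict transform of $A_t$. Write $[\,\cdot\,]$ for an indicator. Intersecting with $A_t'$, which has square $-\nu$, gives $\epsilon_{x,t}=([x\in A_t]-\alpha/\theta)/\nu$. Comparing $x\in A_t$ with $x\notin A_t$ shows that $1/\nu\in\Z[1/p]$.

Restrict the divisor to $E_y$ and $E_z$. The ratio $(W_x-W_y)/(W_x-W_z)$ has order $\epsilon_{x,t}([y\in A_t]-[z\in A_t])$ at $\eta_t$, and order $0$ elsewhere. The formula follows on replacing $W$ by a suitable $K$-multiple of $W^{\nu(\alpha_0+\beta_0)}$.
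\end{proof}

\begin{lemma}\label{L:sporadic}
The designs in Theorem~\textup{\ref{T:Kantor}(ii)} do not occur.
\end{lemma}

\begin{proof}
The second has $\nu=36$, contradicting Lemma~\ref{L:formula}. The first has $\nu=3$, so $\theta$ is a power of $3$. By \eqref{E:ineq}, $e\alpha\in\{3,4\}$ and $e\beta\in\{3,4,5\}$. Their sum is divisible by $3$, and $\alpha\ne\beta$ because $\theta$ is odd. So $(e\alpha,e\beta)=(4,5)$ and $e=1$. This contradicts $\min(\alpha,\beta)\le3$.
\end{proof}

\section{Symplectic designs}\label{S:symplectic}

Suppose that the design is symplectic. Then $d=4\nu\ge16$, the block sizes are $2\nu\mp\sqrt\nu$, and $p=2$ by Lemma~\ref{L:formula}.

\begin{lemma}\label{L:conics}
There is a $\PP^1$-bundle structure $S\to\PP^1$ having $\Gamma$ as a fiber and $A_t,B_t$ as sections, whose generic fiber maps isomorphically to a conic.
\end{lemma}

\begin{proof}
We first show that $\alpha=\beta$. Cancel common factors in the identity
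\begin{equation}\label{E:three}
(W_x+W_y)+(W_y+W_z)+(W_z+W_x)=0.
\end{equation}
Any two points are separated by $2\nu$ of the planes. So three coprime polynomials remain, each with $\nu$ distinct roots, of odd multiplicities $\alpha_0$ or $\beta_0$. The Mason--Stothers theorem \cite{Ma} says that three coprime polynomials with sum zero, not all with zero derivative, have degrees less than their total number of distinct roots. Thus $\min(\alpha_0,\beta_0)<3$, so this minimum is $1$. By \eqref{E:ineq}, $\alpha/\beta$ and $\beta/\alpha$ are less than $3$. Hence $\alpha_0=\beta_0=1$.

Index the planes by $t\in\F_2^{2j}$, so that $x\in A_t$ if and only if $Q(x+t)=1$. Let $\langle\,,\rangle$ be the polar form of $Q$. For $v\ne0$ and $\epsilon\in\F_2$, let $P_{v,\epsilon}$ be a polynomial whose roots are simple and are the $\eta_t$ with $\langle v,t\rangle=\epsilon$. By Lemma~\ref{L:formula}, $W_x+W_y$ is proportional to $P_{x+y,\,Q(x)+Q(y)}$. By \eqref{E:three}, for $v\ne v'$ and all $\epsilon,\epsilon'$, the polynomials $P_{v,\epsilon}$, $P_{v',\epsilon'}$, $P_{v+v',\epsilon+\epsilon'}$ lie in a pencil. So the lines joining $P_{v,0}$ to $P_{v,1}$ meet pairwise. They are not all coplanar: for four independent $v$, the $P_{v,0}$ are linearly independent, as one sees by evaluating at a dual basis. They therefore pass through one point $D$.

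No $P_{v,\epsilon}$ lies on the line of another $v'$, because it shares roots with both $P_{v',0}$ and $P_{v',1}$. So we may scale to get $P_{v,0}+P_{v,1}=D$ for all $v$. Then each $P_{v,\epsilon}(\eta_t)$ equals $0$ or $D(\eta_t)\ne0$. Evaluating \eqref{E:three} at the $\eta_t$ shows that all constants of proportionality agree. After rescaling $W$ we have $W_x+W_y=P_{x+y,\,Q(x)+Q(y)}$.

Fix $x$, and put
\[
\varphi=(W+W_x)(W+W_x+D)\Big/\prod_t(\eta-\eta_t).
\]
The order of $W+W_x$ along a fiber component meeting $E_y$, $y\ne x$, is that of $W_y+W_x$. So $W+W_x$ vanishes on the component above $\eta_t$ that meets $E_x$. The other component meets some $E_y$, and $W+W_x+D=(W+W_y)+(W_x+W_y+D)$ vanishes on it. In both cases the order is at least $1$. Neither factor has poles on fibers at finite $\eta$, and each has a pole of order at most $2\nu$ at $\eta=\infty$. Hence a $2$-power of $\varphi$ is a regular function on $S-\Gamma$. It takes a general value at exactly two points of $C$.

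Now $(B-A)^2=0$ and $\Gamma\cdot(B-A)=0$. By Lemma~\ref{L:tree}(i), the intersection form has rank $2$, so $\Gamma$ is numerically proportional to $B-A$ and $\Gamma^2=0$. Our function therefore extends to a morphism $S\to\PP^1$. Its Stein factorization is the unique fibration contracting $\Gamma$, so it does not depend on $C$. Its base is rational. A generic fiber $F$ has $F\cdot C\le2$ and is not a line, so it is a conic, and $F\cdot A=F\cdot B=1$. Every fiber component is numerically proportional to $F$. So all fibers are irreducible and reduced, and hence isomorphic to $\PP^1$.
\end{proof}

\begin{lemma}\label{L:normalform}
The surface $X$ has type \textup{(c)} or \textup{(d)}.
\end{lemma}

\begin{proof}
Write $S-\Gamma=\Aff^1\times\PP^1$ with coordinates $(w;s_0:s_1)$, so that one generic $\xi_t$ is $x_0=s_0s_1$. Each linear form is a quadratic form in $s_0,s_1$ over $k[w]$. For a generic member of $M$, the two factors have no common zero above $\Aff^1$, so the middle coefficient is constant. Since $M$ spans, $V=kx_0\oplus V_1$, where $V_1$ consists of forms $\xi=us_0^2+vs_1^2$. Put $N(\xi)=uv\in k[w]$. The curve $x_0+\tau\xi=0$ is birational to $s^2+s=\tau^2N(\xi)$, and is rational for generic $\tau$ and $\xi$. By Lemma~\ref{L:AS}, $N$ takes values in $\calA$.

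Let $x_i=u_is_0^2+v_is_1^2$ $(i=1,2,3)$ be a basis of $V_1$. Put $N_i=N(x_i)$ and $y_3=u_1v_2+u_2v_1$, and define $y_1,y_2$ cyclically. The $y_i$ lie in $\calA$ by polarization, and a change of basis replaces them by any invertible linear combination. We have
\begin{gather}
\textstyle\sum y_ix_i=0,\qquad \sum y_i^2N_i=y_1y_2y_3,\label{E:plane}\\
y_3^2x_0^2=N_2x_1^2+y_3x_1x_2+N_1x_2^2,\qquad N_1N_2=u_1v_2(u_1v_2+y_3),\label{E:conic}
\end{gather}
and the cyclic variants of \eqref{E:conic}. The $y_i$ are not all zero, since the generic fiber is a conic. By \eqref{E:plane} they then span a space of dimension at least $2$. These equations define the generic conic over the field generated by the values of $N$, so this field is $k(w)$, because $\pi$ is birational. For generic $\xi$, the roots of $uv$ give the intersection of $\{\xi=0\}$ with $H_t$, so $\deg N(\xi)=d\ge16$. Consequently:
\begin{itemize}
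\item[$(*)$] there is no $y\in k[w]$ such that all $N_i$ and $y_i$ are polynomials of degree at most $8$ in $y$.
\end{itemize}

Write $\bar f$ for the class of $f$ in $\calA/k$. In a product of $i$ elements of $\calA$, the terms whose exponents have $i$ nonzero binary digits record the wedge product of their classes. So \eqref{E:plane} gives $\bar y_1\wedge\bar y_2\wedge\bar y_3=0$. After a change of basis, one of three cases holds.

\emph{Case 1: $y_3=1$, $y_2=0$ and $\bar y_1\ne0$.} Then $N_3=y_1^2N_1$, so $\bar y_1^2\wedge\bar N_1=0$ and $N_1=(\kappa y_1+\kappa')^2$ with $\kappa,\kappa'\in k$. In the chart $x_1=1$, the surface is given by
\[
x_3=y_1(w),\qquad (x_0+\kappa'x_2+\kappa x_2x_3)^2+x_2=N_2(w).
\]
If $\kappa=0$, it has type (c). Otherwise it has type (d) with $f=\kappa y_1$ and $g=N_2$, since $N_1N_2\in\wp(k[w])$ by \eqref{E:conic}.

\emph{Case 2: $y_3=1$, and $\bar y_1,\bar y_2$ are independent.} Then
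\[
\bar y_1\wedge\bar y_2=\bar y_1^2\wedge\bar N_1+\bar y_2^2\wedge\bar N_2.
\]
So some nonzero combination of $\bar y_1,\bar y_2$ is the square of another, and we may assume $\bar y_2=\bar y_1^2$. Wedging with $\bar y_1^4$ and with $\bar y_1^2$ gives $\bar N_1,\bar N_2\in\langle\bar y_1,\bar y_1^2,\bar y_1^4\rangle$. With \eqref{E:plane}, this contradicts $(*)$.

\emph{Case 3: $y_3=0$, and $\bar y_1,\bar y_2$ are independent.} Then $y_1^2N_1=y_2^2N_2$, and wedging gives $N_i=m_i^2$ with $m_1,m_2\in\langle1,y_1,y_2\rangle$. Put $\rho=m_1/y_2=m_2/y_1$. In homogeneous coordinates the surface is
\[
x_1=y_2(w),\qquad x_2=y_1(w),\qquad (x_0+\rho x_3)^2+x_3=N_3(w).
\]
If $\rho$ is constant, this is a coset, and we have type (c).

Otherwise $m_1y_1=m_2y_2$ is a nontrivial quadratic relation. So $(y_1,y_2)$ parametrizes a parabola through the origin, and we may assume $y_1=y$ and $y_2=y^2$. Then $\rho=\kappa+\kappa'/y$ with $\kappa'\ne0$. By \eqref{E:conic}, $\rho^2N_3\in\wp(k(w))$, so
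\begin{equation}\label{E:last}
\kappa'^2N_3/y^2\in\wp(k(w))+\calA.
\end{equation}
Translate $w$ so that $y(0)=0$, and let $\tau$ be a root of $y$. Subtracting \eqref{E:last} from its translate by $\tau$ shows that $\kappa'^2(N_3(\tau)+N_3(0))/y^2\in\wp(k(w))+\calA$. The polar part of $1/y^2$ at $0$ is a single monomial, which cannot be the polar part of an element of $\wp(k(w))$. So $N_3(\tau)=N_3(0)$, and all values of $N$ are invariant under translation by $\tau$. They generate $k(w)$, so $\tau=0$. Thus $y$ is a multiple of some $w^{2^l}$. The exponents $2^i-2^{l+1}$ with $i<l$ or $i>l+2$ have distinct odd parts, all different from $\pm1$. Hence \eqref{E:last} forces $N_3\in\langle1,y,y^2,y^4\rangle$, contradicting $(*)$.
\end{proof}

\section{Proof of the classification}\label{S:proof}

\begin{lemma}\label{L:coset}
Let $p>0$, and let $Z\subset k^{n+1}$ be closed and irreducible of dimension $r$. If the group of $\xi\in V$ with $\xi|_Z\in\wp(k(Z))$ has dimension at least $n+1-r$, then $Z$ is a coset of a connected subgroup.
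\end{lemma}

\begin{proof}
The functions $R$ with $\wp(R)\in V|_Z$ have bounded poles. So the pairs $(\xi,R)$ with $\xi|_Z=\wp(R)$ form an algebraic subgroup of a vector space. Its identity component is some $\G_a^e$ with $e\ge n+1-r$, and the projection $\psi\colon\G_a^e\to V$ has finite kernel. Let $W$ be the group of $v\in k^{n+1}=V^*$ such that $v\circ\psi\in\wp(\operatorname{Hom}(\G_a^e,\G_a))$. The difference of two general points of $Z$ lies in $W$, so it suffices to show that $\dim W\le r$.

Write $\psi$ as a matrix over the twisted polynomial ring in the Frobenius operator $\Phi$. Then $W$ is the kernel of the transpose with each entry $\sum c_i\Phi^i$ replaced by Ore's adjoint $\sum\Phi^{-i}c_i$ \cite{Or}. The adjoint is an anti-automorphism of the skew field of fractions, so this matrix, like $\psi$, has rank $e$. Thus $\dim W=n+1-e\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
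By Lemma~\ref{L:if}, it remains to treat an extremal $X$ that is not a scroll. We may assume that $X$ spans $\PP^n$. If $M$ spans a linear space of dimension $n'$, it defines a projection $\phi\colon X\dashrightarrow\PP^{n'}$. Theorem~\ref{T:PS}, applied to a dense open subset of $X$, gives $\codim\phi(X)\ge\codim X$. So $X$ is a cone over the extremal variety $\overline{\phi(X)}$. Our list is closed under taking cones, so we may assume that $M$ spans as well.

Let $\widetilde X$ be the normalization of $X$, and let $S$ be that of the surface $X_0$ in Lemma~\ref{L:X0}. By Lemma~\ref{L:rational}, two generic points of $X$ lie on a rational curve. So the Albanese variety of $X$, in the sense of rational maps, is trivial. Its dual classifies the algebraically trivial Weil divisor classes on $\widetilde X$ (see \cite[Section~2.1]{Ji}). Hence the $A_t$ of one type are cut out by sections $\sigma_t$ in a single space $U=H^0(\widetilde X,A)$. A nonzero element of $U$ vanishes on a divisor of degree less than $d$, so by B\'ezout's theorem it cannot vanish on the surface section. Thus $U\to H^0(S,A)$ is injective. By Lemmas \ref{L:design} and~\ref{L:sporadic} and Theorem~\ref{T:Kantor}, there are four cases.

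\emph{Case 1: $\nu=1$.} We are in (A) with $c=2$ and $A^2=1$ on $S$. Restriction to $A$ gives $\dim U\le3$. The $\xi_t$ span $V$ and are products of two elements of $U$. So $X$ is the image of $\PP^2$ under a system of conics, and has type (b).

\emph{Case 2: \textup{(A)} with $\nu\ge2$.} By Lemma~\ref{L:affine} and injectivity, the components of $H_t$ span a pencil in $U$, and the pencils seen on $X_0$ share a member $z$. Two of these pencils determine $z$, and by Lemma~\ref{L:X0} a third is generic over them. So $\xi_t=z^cF_t(\sigma_t/z)$ holds on $\widetilde X$, with $z$ fixed and $t$ generic in $T$. Since $F_t\in\calA$ is separable of degree greater than $1$, a nonzero multiple of it lies in $\wp(k[w])$. Apply Lemma~\ref{L:coset} to the closure of the image of $(x_0,\dots,x_n)/z^c$, where the $x_i$ are the coordinates. This gives type (c).

\emph{Case 3: the design is $\PP^j(\F_q)$.} Write $\xi_t=\sigma_t\sigma_t'$. Suppose that three blocks $A_t,A_s,A_u$ contain a common subspace of codimension $2$. On $S$, the sections $\sigma_s$ and $\sigma_u$ then cut the same divisor on $A_t$, so $\sigma_u\in\langle\sigma_t,\sigma_s\rangle$. The converse is clear. So the dual of $\PP^j(\F_q)$ embeds in $\PP(U)$, preserving collinearity and noncollinearity. A plane over $\F_q$ embeds in $\PP^2(k)$ only through an inclusion $\F_q\subset k$. We may therefore scale so that the other blocks through $A_t\cap A_s\cap\Omega$ have sections $\sigma_u=\sigma_t+\kappa\sigma_s$, for $\kappa\in\F_q^\times$.

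The hyperplanes containing some member of $\langle\sigma_t,\sigma_s\rangle$ form a set of dimension at most $n-r$, since the generic member is not linear. A generic $\PP^{r-1}$ through the line $\langle\xi_t,\xi_s\rangle$ meets such a set only on that line. So $\xi_u=\xi_t+\kappa'\xi_s$ up to scaling, and $\sigma_t'=(\kappa'/\kappa)\sigma_s'$ on $A_u$. Evaluating at a point of $A_t\cap A_s\cap\Omega$ shows that $\kappa'/\kappa$ is independent of $\kappa$. After rescaling $\sigma_s'$, we obtain
\[
\sigma_t'-\sigma_s'=y\,(\sigma_t^{q-1}-\sigma_s^{q-1})
\]
with $y$ a nonzero section of $B-(q-1)A$. This class has degree $q^j-(q^j-1)=1$. As $X$ is not a scroll, $y$ is unique up to a scalar.

The lines $\langle y\sigma_t^{q-1},\sigma_t'\rangle$ in $|B|$ thus meet pairwise. Suppose that they were coplanar. Since $y$ does not divide $\sigma_t'$, all $\sigma_t^{q-1}$ would lie in a pencil, and every block would contain $A_t\cap A_s\cap\Omega$, which is false. So the lines share a point $z$, and after scaling, $\xi_t=y\sigma_t^q-z\sigma_t$ for generic $t$. Regard the sections as rational functions, and adjoin $\omega=(y/z)^{1/(q-1)}$ to $k(X)$. Then
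\[
\omega\xi_t/z=(\omega\sigma_t)^q-\omega\sigma_t\in\wp\bigl(k(X)(\omega)\bigr).
\]
Lemma~\ref{L:coset}, applied to the closure of the image of $(\omega/z)(x_0,\dots,x_n)$, gives type (c).

\emph{Case 4: the design is symplectic.} Fix $x\ne y$ in $\Omega$. Their stabilizer in $G$ preserves the function $z\mapsto\langle x+y,x+z\rangle$, which takes each value at least $d/2-2$ times on $\Omega-\{x,y\}$. By Lemma~\ref{L:transitive}, one of its two level sets lies on the line $xy$ in $\PP^n$. So every secant line of $\Omega$ contains at least $d/2$ of its points. If $\Omega$ were not collinear, joining a point to a secant not through it would give $d\ge1+(d/2)(d/2-1)$, which fails for $d\ge16$. Since $\Omega$ spans $\Lambda$, we get $n-r=1$. The design is self-dual and $M$ spans, so the same argument for the hyperplanes through $\Lambda$ gives $r=2$. Now apply Lemma~\ref{L:normalform}.
\end{proof}

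\begin{proof}[Proof of Corollary~\ref{C:normal}]
Let $X$ be extremal and not a scroll. Its generic surface section has isolated singularities, so $S\to\PP^3$ is an immersion outside a finite set. Lemma~\ref{L:Gamma} gives $\nu=1$, and we are in Case~1 above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Picard}]
By Lemmas \ref{L:pencil}, \ref{L:X0} and~\ref{L:rational}, the generic section is rational if and only if $X$ is extremal.
\end{proof}

\begin{remark}\label{R:16}
Type (d) cannot be omitted. In Example~\ref{E:16}, reducibility of \eqref{E:d} is a single equation in $a,b,c$, so the plane $z=0$ lies in $M$. The blocks therefore have sizes $6$ and $10$, which excludes (a) and (b). Suppose that the surface came from a coset, and use the notation of Lemma~\ref{L:if}. The set $Z\cap\hat\Lambda$ has $2$-power order, so it omits $0$ and consists of $16$ fibers of equal size. The preimage of a block of $H_t$ is invariant under the intersection of $\Delta$ with the identity component of $W\cap\{\xi_t=0\}$. For two different planes, these identity components generate $W$, and so their intersections with $\Delta$ generate $\Delta$. Two blocks of size $6$ would then be independent events, and would share $36/16$ points.
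\end{remark}

\end{document}
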